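\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Prop}[1]{\ensuremath{\mathrm{Prop}#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}

\title{Sharp Bounds for Online Proportionality\\ under Eligibility Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the deterministic online allocation of chores to $m$ machines when each chore has its own set of eligible machines. Biburger, Megow, and Shahkarami showed that the best approximation factor for proportionality up to one chore (\Prop1) lies between roughly $\sqrt m/2$ and $8\sqrt m$. We determine this factor asymptotically: it is $(1+o(1))\sqrt{m/e}$. For unit-size chores it is $\sqrt m/2+O(1)$, so arbitrary sizes are strictly harder.

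We also settle proportionality up to $c$ chores. For every fixed $c$, the optimal factor is $(1+o(1))(\kappa_c m)^{1/(c+1)}$, where $\kappa_1=1/e$, $\kappa_2=e^{e-5}$, and all $\kappa_c$ are given by an explicit recursion. Uniformly over $1\le c\le\ln m$, the optimal factor is $\Theta\bigl(m^{1/(c+1)}(1/c+c/\ln m)\bigr)$. Hence a constant factor is achievable exactly when $c=\Omega(\log m)$. No bound depends on the number of chores or on the range of their sizes.
\end{abstract}

\section{Introduction}

When work is shared among parties with different capabilities, a party should answer only for work it could have done. In the language of restricted assignment, job $j$ has a size $p_j$ and a set $\M(j)$ of $k_j$ eligible machines, and the proportional share of machine $i$ is
\[
 \PS_i=\sum_{j:\,i\in\M(j)}\frac{p_j}{k_j}.
\]
Jobs are indivisible, so one allows each machine to disregard its largest job. Offline, the remaining load can always be kept below $\PS_i$. Online, it cannot: the main theorem of Biburger, Megow, and Shahkarami~\cite{BMS26} states that deterministic algorithms can guarantee $\Theta(\sqrt m)\cdot\PS_i$ and no less.

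Their upper and lower bounds differ by a factor of $16$. Since the lower bound uses unit-size jobs, it also leaves open whether different sizes make the problem any harder. A further question is how much of the loss comes from disregarding only one job. We answer these questions.

\subsection{Our Results}

An allocation is $\alpha$-\Prop c if every machine $i$ has load at most $\alpha\PS_i$ after removing its $c$ largest jobs. Let $\alpha_c(m)$ be the infimum of the factors $\alpha\ge1$ that a deterministic online algorithm can guarantee on $m$ machines.

\paragraph{Proportionality up to one chore.}
We find the leading constant in the theorem of~\cite{BMS26}, both for unit and for arbitrary sizes.

\begin{theorem*}[informal; see Section~\ref{sec:fixed}]
We have $\alpha_1(m)=(1+o(1))\sqrt{m/e}$. For unit-size jobs, the optimal factor is $\sqrt m/2+O(1)$.
\end{theorem*}

Thus arbitrary sizes cost an additional factor of $2/\sqrt e\approx1.213$.

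\paragraph{Proportionality up to several chores.}
The first statement above is the case $c=1$ of a general result, with constants $\kappa_c$ defined in~\eqref{eq:def}.

\begin{theorem*}[informal; see Sections~\ref{sec:general} and~\ref{sec:range}]
For every fixed $c\ge1$, we have $\alpha_c(m)=(1+o(1))(\kappa_cm)^{1/(c+1)}$. For all $1\le c\le\ln m$, with absolute implied constants,
\[
 \alpha_c(m)=\Theta\Bigl(m^{1/(c+1)}\Bigl(\frac1c+\frac c{\ln m}\Bigr)\Bigr).
\]
\end{theorem*}

Since $\alpha_c(m)$ is nonincreasing in $c$, it is $\Theta(1)$ for $c>\ln m$. Table~\ref{tab} summarizes the results. Our sharp upper bound is asymptotic and does not replace the explicit bound $8\sqrt m$ for small $m$.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Notion & From~\cite{BMS26} & This paper\\
\midrule
\Prop1, unit sizes & $[\lfloor\sqrt m\rfloor/2,\ \sqrt m+1]$ & $\sqrt m/2+O(1)$\\
\Prop1 & $[\lfloor\sqrt m\rfloor/2,\ 8\sqrt m]$ & $(1+o(1))\sqrt{m/e}$\\
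\Prop c, $c$ fixed & $O(\sqrt m)$ & $(1+o(1))(\kappa_cm)^{1/(c+1)}$\\
\Prop c, $c\le\ln m$ & $O(\sqrt m)$ & $\Theta(m^{1/(c+1)}(1/c+c/\ln m))$\\
\bottomrule
\end{tabular}
\caption{Optimal factors of deterministic online algorithms for chores.}
\label{tab}
\end{table}

\subsection{Overview of techniques}

The constant $1/e$ arises as follows. Call $h=\alpha\PS_i$ the level of machine $i$. A job of size $p$ with $k$ eligible machines raises their levels by $\delta=\alpha p/k$. It cannot go to a machine on which both it and an earlier job exceed $h+\delta$. The cheapest way to block a machine at level $h$ is therefore a job of size about $h+\delta$, which raises the sum of all levels by about $\alpha(h+\delta)$. Raising all $m$ machines from level $0$ to level $p-\delta$ in this way blocks about
\[
 \frac m\alpha\int_0^{p-\delta}\frac{dh}{h+\delta}=\frac m\alpha\ln\frac k\alpha
\]
machines. This number reaches $k$ for some $k$ precisely when $m/\alpha^2\ge e$. For \Prop c, the adversary nests this construction $c$ times.

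A matching algorithm must keep the number of blocked machines small for all future pairs $(p,\delta)$ at once, without losing a constant factor. Ours keeps counters for a geometric grid of such pairs and makes them grow almost as they would under uniformly random assignment. There are infinitely many counters, but each job affects few of them, so each size class can be balanced separately. Avoiding blocked machines distorts the uniform distribution. We control this in two passes: a crude count shows that few jobs see a noticeable distortion, and setting these jobs aside gives the sharp count.

For growing $c$, the additive errors of this method are too large. We instead group machines by the scale of their shares and use a potential with factorial weights, which contracts whenever the scale increases.

\subsection{Related Work}

\paragraph{Online fair division.}
The closest work is~\cite{BMS26}, and we use several of its ideas: discarding jobs with at most $\alpha$ eligible machines, counting unusable machines with a potential tailored to a future job, and ending a lower bound with a job eligible only for loaded machines. Its lower bound for general valuations also uses geometrically increasing sizes. Our unit-size result is a finer analysis of its greedy algorithm. For general additive costs, Neoh and Teh~\cite{NT26} show that no factor below the number of agents is possible for any fixed $c$. Our bounds thus rely on job sizes being the same on all eligible machines.

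\paragraph{Carpooling and load balancing.}
The share $\PS_i$ is the fair share in the carpool problem of Fagin and Williams~\cite{FW83}. That literature studies additive deviation from the share, for which the deterministic optimum is $\Theta(m)$ with unit sizes~\cite{AAN98,CNP11}. Lower bounds from nested eligibility sets go back to Azar, Naor, and Rom~\cite{ANR95}. Our balancing lemma is a standard use of pessimistic estimators~\cite{Rag88}. Exponential potentials of this kind appear in online load balancing~\cite{AAF97} and online envy minimization~\cite{BKPP18}.

\section{Preliminaries}\label{sec:prelim}

Jobs $j=1,2,\dots$ arrive with sizes $p_j>0$ and nonempty sets $\M(j)$, and each must be assigned immediately and irrevocably to a machine in $\M(j)$. We write $L_i$ for the load of machine $i$ and $\PS_i(j)$ for its share from the first $j$ jobs, with $\PS_i(0)=0$. A \emph{class} consists of the jobs with sizes in $[x,2x)$, where $x$ is an integer power of $2$. The three lemmas of this section are proved in Appendix~\ref{app}.

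\paragraph{The constants.}
Let $f_r(x)=0$ for $x<1$. For $x\ge1$, define
\begin{equation}\label{eq:def}
 f_0(x)=1,\qquad
 f_{r+1}(x)=\int_1^x\Bigl(\max_{1\le y\le z}\frac{f_r(y)}y\Bigr)\frac{dz}z,\qquad
 \kappa_c=\max_{x\ge1}\frac{f_c(x)}x .
\end{equation}

\begin{lemma}\label{lem:f}
Each $f_r$ is nondecreasing, continuous on $[1,\infty)$, and positive on $(1,\infty)$. For $r\ge1$ and $x\ge1$, we have $f_r(x)\le\ln x$. Moreover,
\begin{align}
 f_{r+1}(q/u)&=\int_u^q\max_{t\le s\le q}\frac{f_r(s/t)}s\,dt &&(0<u\le q),\label{eq:int}\\
 f_{r+1}(q/u)-f_{r+1}(q/u')&\ge\frac{u'-u}p\,f_r\bigl(\min\{p,q\}/u'\bigr) &&(0<u\le u',\ p,q>0).\label{eq:key}
\end{align}
Finally, $\kappa_1=1/e$ and $\kappa_2=e^{e-5}$.
\end{lemma}

\paragraph{Balancing.}
The next lemma imitates a uniformly random choice deterministically.

\begin{lemma}\label{lem:balance}
Let $0<\eps\le1$. In each step, a finite nonempty list of vectors in $[0,W]^N$ is revealed, and one must be chosen. Let $X$ be the sum of the chosen vectors and $Y$ the sum of the averages of the lists. There is a deterministic online rule that maintains
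$X_\ell\le(1+\eps)(Y_\ell+W\eps^{-1}\ln N)$ in every coordinate $\ell$.
\end{lemma}

\paragraph{Light jobs.}
Fix $\eta>0$ and $0<\mu\le1$. Job $j$ is \emph{light on} $i\in\M(j)$ if $p_j<\eta\PS_i(j)$. It is \emph{light} if it is light on at least $\mu k_j$ machines, and \emph{heavy} otherwise. These properties do not depend on the allocation.

\begin{lemma}\label{lem:light}
The light jobs can be assigned deterministically online so that their load on each machine $i$ is always at most $(4/\mu+8\eta\ln m)\PS_i$.
\end{lemma}

\section{Online Proportionality up to a Fixed Number of Chores}\label{sec:fixed}

We begin with unit sizes and $c=1$. This case illustrates the shift by $\delta=\alpha/k$ that also underlies the general algorithm.

\subsection{Unit Processing Times}

\paragraph{Greedy algorithm \cite{BMS26}.}
Assign each job to an eligible machine maximizing $s_i=\alpha\PS_i-L_i$.

\begin{theorem}\label{thm:unit}
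For unit-size jobs and $\alpha=\sqrt m/2+2$, the greedy algorithm maintains $\alpha$-\Prop1.
\end{theorem}

\begin{proof}
Let $\beta=\alpha-1$ and $w(t)=\beta^{-\max\{1,\lceil t\rceil\}}$. We use a shifted version of the potential of~\cite{BMS26}. For $0<\delta<1$, put
\[
 F(y)=\mathbf 1_{y<0}+\int_y^\infty w(t)\,dt,\qquad \Phi_\delta=\sum_iF(s_i+\delta).
\]
A job $j$ first raises $s_i$ by $\alpha/k_j$ on all eligible machines. Let $y$ be the largest resulting value of $s_i+\delta$ among them. Since $w$ is nonincreasing, $\Phi_\delta$ drops by at least $\alpha w(y)$. Assigning the job then adds $F(y-1)-F(y)$. This is at most $1+1/\beta=\alpha w(y)$ if $y\le1$, and at most $\beta w(y)$ if $y>1$. Hence $\Phi_\delta$ never increases. Using $z-\delta\le z^2/(4\delta)$ and $m=4(\beta-1)^2$, we get
\[
 \Phi_\delta\le mF(\delta)=\frac m\beta\Bigl(\frac\beta{\beta-1}-\delta\Bigr)\le\frac\beta\delta .
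\]
Suppose that $j$ is the first job after which some $s_i$ is below $-1$, and let $\delta=\alpha/k_j$. Before $j$, its recipient had $-1\le s_i<-\delta$, so $\delta<1$. By the greedy choice, all $k_j$ eligible machines had $s_i<-\delta$. Then $\Phi_\delta\ge k_j=\alpha/\delta>\beta/\delta$, a contradiction.
\end{proof}

The unit-size construction of~\cite[Section~3.1]{BMS26} rules out every deterministic factor below $\lfloor\sqrt m\rfloor/2$. Theorem~\ref{thm:unit} is therefore optimal up to an additive constant.

\subsection{General Processing Times}\label{sec:general}

\begin{theorem}\label{thm:upper}
For every fixed $c\ge1$ there is $a>0$ such that
$\alpha_c(m)\le(1+O(m^{-a}))(\kappa_cm)^{1/(c+1)}$.
\end{theorem}

In this subsection, constants may depend on $c$. We choose $0<a<1/(4c+4)$ below, and assume that $m$ is large in terms of $a$ and $c$. Set
\[
 \eps=m^{-a},\qquad\theta=\eps^2,\qquad\alpha=(1+10\eps)(\kappa_cm)^{1/(c+1)}.
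\]
In particular, $\eps\le1/8$, $\ln m\le1/\eps$, and $\eps\theta\alpha\ge2$. We write $\tO(x)$ for a quantity bounded by $\eps^{-C}x$, where $C$ depends only on $c$ and not on $a$.

A job with $k_j\le\alpha$ is assigned arbitrarily and deleted from the instance. It adds at least $p_j$ to $\alpha\PS_i$ on its recipient, so restoring it preserves any guarantee with factor at least $\alpha$. From now on, all jobs have $k_j>\alpha$.

The \emph{level} of machine $i$ at time $j$ is $h_i(j)=\alpha\PS_i(j)$. Job $j$ raises the level of each eligible machine by
\[
 \delta_j=\alpha p_j/k_j\in[p_j/m,\ p_j).
\]
We define light jobs with $\mu=\eps$ and $\eta=2\theta\alpha$. Thus $j$ is light on $i$ if $p_j<2\theta h_i(j)$.

\paragraph{Blocked machines.}
There are two \emph{patterns} $(d,\gamma)$, namely $(c,1)$ and $(c+1,\theta)$. For a heavy job $j$, machine $i\in\M(j)$ is \emph{blocked} by $(d,\gamma)$ if $j$ and at least $d$ earlier heavy jobs on $i$ all have size at least $\gamma h_i(j)$. Machine $i\in\M(j)$ is \emph{available} if neither pattern blocks it and $j$ is not light on $i$. Let $O_j$ be the set of available machines.

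\paragraph{Counters.}
A \emph{test} $T=(d,\gamma,P,D)$ consists of a pattern and integer powers $P,D$ of $1+\eps$ with $1\le P/D\le4m$. For a set $S$ of jobs, let $P_S$ be the minimum of $P$ and the sizes in $S$, and let $j_S$ be the last job in $S$. We put $j_\emptyset=0$. With $A_i$ denoting the set of heavy jobs currently on $i$, define
\begin{equation}\label{eq:X}
 X_r^T=\sum_i\ \sum_{S\subseteq A_i,\,|S|=r}
 f_{d-r}\Bigl(\frac{P_S}{\gamma(h_i(j_S)+D)}\Bigr),\qquad 0\le r\le d.
\end{equation}
Terms never change once they have appeared, and $X_0^T=mf_d(P/(\gamma D))$. For $r\ge1$, let $w_r^T(i,j)$ be the amount by which $X_r^T$ would increase if the heavy job $j$ were assigned to $i\in\M(j)$.

If $w_r^T(i,j)>0$, then $\min\{P,p_j\}\ge\gamma(h_i(j)+D)$, and therefore
\[
 \theta D\le p_j\le mP/\theta .
\]
We say that $T$ \emph{concerns} a class if some size in the class lies in this range. Each test concerns $O(\log m)$ classes, and each class is concerned by $O(\eps^{-2}\log^2m)$ tests.

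An available machine $i$ holds at most $c$ heavy jobs of size at least $\theta h_i(j)$, and only these can join $j$ in a nonzero term. By Lemma~\ref{lem:f},
\[
 w_r^T(i,j)\le W:=2^c\ln(4m/\theta)\qquad\text{for }i\in O_j.
\]

\paragraph{Block/Balance algorithm.}
Assign light jobs by Lemma~\ref{lem:light}. For heavy jobs, run one copy of Lemma~\ref{lem:balance} per class. Its coordinates are the pairs $(T,r)$ with $1\le r\le d$ such that $T$ concerns the class. When a heavy job $j$ arrives, the copy for its class chooses a machine $i\in O_j$, using the vectors $(w_r^T(i,j))_{T,r}$.

\medskip
We must show that $O_j$ is never empty. As long as this holds, summing Lemma~\ref{lem:balance} over the classes that $T$ concerns gives
\begin{equation}\label{eq:bal}
 X_r^T\le(1+\eps)\sum_{j\text{ heavy}}\frac1{|O_j|}\sum_{i\in O_j}w_r^T(i,j)+\tO(1).
\end{equation}
The next two lemmas relate the counters to blocked machines and to each other.

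\begin{lemma}\label{lem:witness}
Suppose that $i$ is blocked for $j$ by $(d,\gamma)$, and let $T=(d,\gamma,P,D)$ be a test with $P\ge p_j$ and $D\le\delta_j$. Then $i$ already contributes at least $1$ to $X_d^T$ before $j$ is assigned.
\end{lemma}

\begin{proof}
Let $S$ consist of $d$ earlier jobs that block $i$. Then
$P_S\ge\gamma h_i(j)=\gamma(h_i(j-1)+\delta_j)\ge\gamma(h_i(j_S)+D)$,
so the term of $S$ equals $1$.
\end{proof}

\begin{lemma}\label{lem:flow}
At any time, for every test $T$ and $1\le r\le d$,
\[
 \sum_{j\text{ heavy}}\frac1{k_j}\sum_{i\in\M(j)}w_r^T(i,j)\le\frac{X_{r-1}^T}{\gamma\alpha}.
\]
\end{lemma}

\begin{proof}
Fix $i$ and $S\subseteq A_i$ with $|S|=r-1$. The function
$\varphi(t)=f_{d-r+1}\bigl(P_S/(\gamma(h_i(t)+D))\bigr)$
is nonnegative and nonincreasing. For a heavy job $j>j_S$ with $i\in\M(j)$, inequality~\eqref{eq:key} with $q=P_S$, $p=p_j$, and $u'-u=\gamma\delta_j$ gives
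\[
 \varphi(j-1)-\varphi(j)\ge\frac{\gamma\alpha}{k_j}\,
 f_{d-r}\Bigl(\frac{P_{S\cup\{j\}}}{\gamma(h_i(j)+D)}\Bigr).
\]
The last factor is the contribution of $S$ to $w_r^T(i,j)$. Summed over these $j$, the left side is at most $\varphi(j_S)$, which is the term of $(i,S)$ in $X_{r-1}^T$. Now sum over $i$ and $S$.
\end{proof}

\begin{lemma}\label{lem:available}
If $a$ is small enough, every heavy job $j$ satisfies $|O_j|\ge\eps k_j$.
\end{lemma}

\begin{proof}
Let $j^*$ be heavy, and assume the claim for all earlier heavy jobs. We evaluate all counters just before $j^*$ is assigned. The bounds below use only this assumption, so their constants do not depend on $j^*$.

\paragraph{Step 1: a crude count.}
By~\eqref{eq:bal}, the assumption, and Lemma~\ref{lem:flow},
\[
 X_r^T\le\frac2{\eps\gamma\alpha}X_{r-1}^T+\tO(1).
\]
The coefficient is at most $1$, and $X_0^T=\tO(m)$. Iterating gives $X_d^T=\tO(m/\alpha^d+1)$. Since $m=O(\alpha^{c+1})$, we obtain
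\begin{equation}\label{eq:crude}
 X_c^T=\tO(\alpha)\ \text{ for pattern }(c,1),\qquad
 X_{c+1}^T=\tO(1)\ \text{ for pattern }(c+1,\theta).
\end{equation}

\paragraph{Step 2: few jobs are crowded.}
Call a heavy job $j<j^*$ \emph{crowded} if more than $\eps k_j$ machines are blocked for it. Fix a class $[x,2x)$, and let $b$ be the number of machines blocked for at least one heavy job $j<j^*$ of this class. Round $2x$ up to a power $P$ of $1+\eps$, and round $x/m$ down to a power $D$. Then $P/D\le4m$. Lemma~\ref{lem:witness} and~\eqref{eq:crude}, applied to both patterns, give $b=\tO(\alpha)$.

A crowded job $j$ in the class has $k_j<b/\eps$, so $\delta_j\ge\eps\alpha x/b$. A machine blocked for it has $h_i(j)\le p_j/\theta<2x/\theta$. Levels never decrease, so each machine is blocked for at most $2b/(\theta\eps\alpha)$ crowded jobs of the class. On the other hand, every crowded job has more than $\eps\alpha$ blocked machines. By double counting, the number of crowded jobs in the class is at most
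\[
 \frac{2b^2}{\theta\eps^2\alpha^2}=\tO(1).
\]

\paragraph{Step 3: the sharp count.}
Consider a test $T$ with pattern $(c,1)$. It concerns $O(\log m)$ classes, and each job contributes at most $W$ to the sum in~\eqref{eq:bal}. So crowded jobs contribute $\tO(1)$ in total. All other heavy jobs $j<j^*$ have $|O_j|\ge(1-2\eps)k_j$. Since $(1+\eps)/(1-2\eps)\le1+4\eps$, Lemma~\ref{lem:flow} now gives
\[
 X_r^T\le\frac{1+4\eps}\alpha X_{r-1}^T+\tO(1).
\]
Let $k=k_{j^*}$. Obtain $P$ by rounding $p_{j^*}$ up and $D$ by rounding $\delta_{j^*}$ down to powers of $1+\eps$. Then $1\le P/D\le(1+\eps)^2k/\alpha\le4m$, and $X_0^T\le m\kappa_cP/D$. Hence
\[
 X_c^T\le(1+4\eps)^c(1+\eps)^2\frac{\kappa_cm}{\alpha^{c+1}}\,k+\tO(1)
 \le\frac{(1+\eps)^2}{1+10\eps}\,k+\tO(1)\le(1-3\eps)k+\tO(1).
\]
Apply Lemma~\ref{lem:witness} to this test and to the test with the same $P,D$ and the other pattern. By~\eqref{eq:crude}, at most $(1-3\eps)k+\eps^{-C}$ machines are blocked for $j^*$, where $C$ depends only on $c$.

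Choose $a$ with $a(C+1)<1/(c+1)$. For large $m$, we have $\eps^{-C}\le\eps\alpha<\eps k$, so at most $(1-2\eps)k$ machines are blocked. As $j^*$ is light on fewer than $\eps k$ machines, at least $\eps k$ are available.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:available}, the algorithm is well defined. Consider a machine $i$ with current level $h>0$. It holds at most $c$ heavy jobs of size at least $h$, since otherwise it was blocked for the last of them. Likewise, it holds at most $c+1$ heavy jobs of size at least $\theta h$.

Next, consider its heavy jobs with sizes in an interval $[x/2,x)$, and let $j$ be the last one. Since $j$ was not light on $i$, we have $x>p_j\ge2\theta h_i(j)$. All these jobs thus have size above $\theta h_i(j)$, and there are at most $c+1$ of them. Summing over $x=\theta h,\theta h/2,\dots$ shows that the heavy jobs smaller than $\theta h$ have total size at most $2(c+1)\theta h$.

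After removing the $c$ largest heavy jobs, the load of $i$, including light jobs, is therefore at most
\[
 h+2(c+1)\theta h+(4/\eps+16\theta\alpha\ln m)\PS_i=(1+O(\eps))\,\alpha\PS_i .\qedhere
\]
\end{proof}

We now turn to the matching lower bound. For $c=1$, the construction is short and gives an explicit estimate.

\begin{theorem}\label{thm:lower}
For all $m$, we have $\alpha_1(m)\ge\sqrt{m/e}-1$. For every fixed $c\ge1$, we have $\alpha_c(m)\ge(1-o(1))(\kappa_cm)^{1/(c+1)}$.
\end{theorem}

\begin{proof}[Proof of the first statement]
Let $\alpha\ge1$ satisfy $e(\alpha+1)^2\le m$, and put $k=\lceil e\alpha\rceil$. Then $m-k\ge(k+1)\alpha$. For $\ell=1,\dots,k$, release a job of size $e^{\ell/k}$, eligible for all machines that are still empty. Since $1/(k+1)<1-e^{-1/k}$, the recipient of job $\ell$ has
\[
 \alpha\PS_i\le\sum_{t=1}^\ell\frac{e^{t/k}}{k+1}
 <\sum_{t=1}^\ell\bigl(e^{t/k}-e^{(t-1)/k}\bigr)=e^{\ell/k}-1 .
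\]
Now release a job of size $e$, eligible for the $k$ recipients. It raises each $\alpha\PS_i$ by at most $1$. Its recipient holds two jobs larger than $\alpha\PS_i$ and violates $\alpha$-\Prop1.
\end{proof}

For general $c$, let $p>1$ maximize $f_c(x)/x$, and write $u_i=1+\alpha\PS_i$. A machine is \emph{trapped} if $u_i<p$ and it holds $c$ jobs larger than $u_i$. It has \emph{type} $(r,u,q)$ if $u_i\le u$ and it holds at least $c-r$ jobs of size at least $q$.

\begin{lemma}\label{lem:trap}
Fix $0\le r\le c$, $1\le u<q\le p$, $\rho>0$, and $0\le v<f_r(q/u)$. The following holds for all sufficiently large $\alpha$. Given a set of at least $\rho\alpha^{r+1}$ machines of type $(r,u,q)$, the adversary can trap at least $v\rho\alpha$ of them, using jobs eligible only within the set.
\end{lemma}

\begin{proof}
For $r=0$, all machines in the set are already trapped. Assume the claim for $r$, and consider $n\ge\rho\alpha^{r+2}$ machines of type $(r+1,u,q)$ and $v<f_{r+1}(q/u)$.

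The integrand in~\eqref{eq:int} is monotone, and $f_r$ is continuous on $[1,\infty)$. Approximating the integral by a Riemann sum, we find points $u=t_0<\dots<t_N<q$, sizes $q_\ell\in(t_\ell,q]$, numbers $0\le v_\ell<f_r(q_\ell/t_\ell)$, and $0<\xi<1/2$, all independent of $\alpha$, such that
\[
 (1-2\xi)\sum_{\ell=1}^N\frac{t_\ell-t_{\ell-1}}{q_\ell}\,v_\ell\ge v .
\]
In phase $\ell=1,\dots,N$, release
\[
 n_\ell=\Bigl\lfloor\frac{(1-\xi)(t_\ell-t_{\ell-1})n}{\alpha q_\ell}\Bigr\rfloor
\]
jobs of size $q_\ell$. Each is eligible for the machines of the set that have not yet received a job in these phases. There are at most $qn/\alpha\le\xi n$ jobs in total, so each has at least $(1-\xi)n$ eligible machines. Phase $\ell$ thus raises every $u_i$ by at most $t_\ell-t_{\ell-1}$.

The $n_\ell$ recipients in phase $\ell$ have type $(r,t_\ell,q_\ell)$, and later phases do not affect them. For large $\alpha$, we have $n_\ell\ge\rho_\ell\alpha^{r+1}$ with $\rho_\ell=(1-2\xi)\rho(t_\ell-t_{\ell-1})/q_\ell$. Applying the induction hypothesis to these disjoint groups traps at least $\sum_\ell v_\ell\rho_\ell\alpha\ge v\rho\alpha$ machines.
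\end{proof}

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:lower}]
Fix $0<\zeta<1$, and let $\alpha=((1-\zeta)\kappa_cm)^{1/(c+1)}$. Initially, all machines have type $(c,1,p)$. Apply Lemma~\ref{lem:trap} with $\rho=1/((1-\zeta)\kappa_c)$ and $v=(1-\zeta)f_c(p)$. For large $m$, it traps at least $v\rho\alpha=p\alpha$ machines.

Release a job of size $p$, eligible for the trapped machines. It raises each $\alpha\PS_i$ by at most $1$. Its recipient then holds $c+1$ jobs larger than $\alpha\PS_i$ and violates $\alpha$-\Prop c. Since $\zeta$ was arbitrary, the claim follows.
\end{proof}

\section{Online Proportionality up to Many Chores}\label{sec:range}

We now let $c$ depend on $m$. All implied constants in this section are absolute.

\begin{theorem}\label{thm:range}
For all $m\ge3$ and $1\le c\le\ln m$, we have $\alpha_c(m)=\Theta\bigl(m^{1/(c+1)}(1/c+c/\ln m)\bigr)$. The lower bound uses only unit-size jobs.
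\end{theorem}

Let $\Lambda=\ln(4m)$ and $\lambda=\Lambda/(c+1)\ge1$. The claimed bound is $\Theta(Q)$ for
\[
 Q=e^\lambda\Bigl(\frac1{c+1}+\frac1\lambda\Bigr).
\]
Put $K=\lceil\Lambda\rceil$, and for $d\ge c+1$ define
\[
 b_d=\frac{12e\,(4m)^{1/d}}d,\qquad B=b_{c+1},\qquad\eta_d=64B\,(b_d/B)^{2/3}.
\]
Light jobs are now defined with $\mu=1/2$ and $\eta=2\eta_K$. No jobs are deleted.

The \emph{scale} of a machine with positive share is the least integer power $\tau$ of $64$ with $B\,\PS_i\le\tau$. Let $\psi(x)=\min\{x^{3/2},x^{1/2}\}$. For a set $A$ of jobs and $v\ge1$, define
\[
 y_j^\tau=\frac B6\,\psi(p_j/\tau),\qquad
 G^\tau(A,v)=\sum_{S\subseteq A}\frac{|S|!}{v^{|S|+1}}\prod_{j\in S}y_j^\tau .
\]
The function $G^\tau$ is convex and decreasing in $v$. The factorial weights are chosen so that, for $j\notin A$,
\begin{equation}\label{eq:G}
 G^\tau(A\cup\{j\},v)-G^\tau(A,v)=-y_j^\tau\,\partial_vG^\tau(A,v).
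\end{equation}

\paragraph{Scale algorithm.}
Assign light jobs by Lemma~\ref{lem:light}. For a heavy job $j$, update the shares, and group the eligible machines on which $j$ is not light by their scales. Choose a scale $\tau$ whose group $O$ satisfies
\begin{equation}\label{eq:group}
 |O|\ge\frac{k_j}6\min\bigl\{\sqrt{p_j/\tau},\sqrt{\tau/p_j}\bigr\}.
\end{equation}
Such a group exists: the groups contain more than $k_j/2$ machines, while the minimum in~\eqref{eq:group} sums to at most $16/7<3$ over all scales. Assign $j$ to a machine $i\in O$ minimizing $-\partial_vG^\tau(A_i,v_i)$, where $A_i$ is its set of earlier heavy jobs and $v_i=1+B\,\PS_i(j)/\tau$.

\begin{lemma}\label{lem:rank}
At all times and for every $d\ge c+1$, the $d$-th largest heavy job on machine $i$, if it exists, has size at most $\eta_d\PS_i$.
\end{lemma}

\begin{proof}
Fix a prefix of the input. Let $A_i^\tau$ be the set of heavy jobs that $i$ received at scales at most $\tau$, and put $Z_\tau=\sum_iG^\tau(A_i^\tau,2)$. We show that $Z_\tau\le2m$ for all $\tau$.

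Fix $\tau$ and a job $j$. Consider the total change in $G^\tau(A_i,1+B\,\PS_i/\tau)$ caused by $j$, over the eligible machines whose updated scale is $\tau$. Increasing the shares can only decrease these terms. Suppose that $j$ is heavy and is assigned within the group $O$ of scale $\tau$, and let $g$ be the minimum found by the algorithm. By convexity and~\eqref{eq:group}, the share increases on $O$ reduce the sum by at least
\[
 |O|\cdot\frac{Bp_j}{k_j\tau}\cdot g\ge y_j^\tau g .
\]
By~\eqref{eq:G}, assigning $j$ adds exactly $y_j^\tau g$. So the total change is nonpositive for every job.

For a fixed machine $i$, the changes counted here are consecutive. They start from the set $A_i^{\tau/64}$ with $v\ge1$ and end at the set $A_i^\tau$ with $v\le2$. Their sum is therefore at least $G^\tau(A_i^\tau,2)-G^\tau(A_i^{\tau/64},1)$, and this also holds if no change is counted. Summing over $i$ gives
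\[
 Z_\tau\le\sum_iG^\tau(A_i^{\tau/64},1).
\]
We have $y_j^\tau\le y_j^{\tau/64}/8$, and $8^{-s}\le2^{-s-2}$ for $s\ge1$. Separating the term of the empty set yields $G^\tau(A,1)\le1+\frac12G^{\tau/64}(A,2)$. Thus $Z_\tau\le m+Z_{\tau/64}/2$. Since $Z_\tau=m/2$ for all sufficiently small $\tau$, it follows that $Z_\tau\le2m$.

Now let $\tau<64B\,\PS_i$ be the current scale of $i$, and let $q$ be the size of its $d$-th largest heavy job. The term of its $d$ largest heavy jobs in $Z_\tau$ gives
\[
 d!\,\Bigl(\frac B{12}\,\psi(q/\tau)\Bigr)^d\le4m .
\]
As $d!\ge(d/e)^d$, we get $\psi(q/\tau)\le b_d/B\le1$. Hence $q\le(b_d/B)^{2/3}\tau\le\eta_d\PS_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
\emph{Upper bound.}
Consider the heavy jobs on $i$ with sizes in $(x/2,x]$, and let $j$ be the last one. Since $p_j\ge2\eta_K\PS_i(j)$, they all exceed $\eta_K\PS_i(j)$. By Lemma~\ref{lem:rank}, there are fewer than $K$ of them. The heavy jobs of size at most $\eta_K\PS_i$ thus have total size at most $2K\eta_K\PS_i$, and they include all heavy jobs of rank at least $K$. Together with Lemma~\ref{lem:light}, this shows that the algorithm achieves the factor
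\[
 8+18K\eta_K+\sum_{d=c+1}^K\eta_d .
\]
Since $Kb_K\le12e^2$ and $KB=O(\lambda e^\lambda)$, we have
\[
 K\eta_K=64(KB)^{1/3}(Kb_K)^{2/3}=O\bigl((\lambda e^\lambda)^{1/3}\bigr)=O(e^\lambda/\lambda).
\]
For the sum, we use $b_d/B\le\exp(-\lambda(d-c-1)/d)$. Splitting at $d=2(c+1)$ gives
\[
 \sum_{d=c+1}^K\Bigl(\frac{b_d}B\Bigr)^{2/3}
 \le\sum_{\ell\ge0}e^{-\lambda\ell/(3c+3)}+Ke^{-\lambda/3}
 =O\Bigl(1+\frac{c+1}\lambda\Bigr).
\]
As $B=12e^{\lambda+1}/(c+1)$, the factor is $O(Q)$.

\emph{Lower bound.}
Let $\ell=\lceil(c+1)/\lambda\rceil$ and $d=c+\ell\le2c+1$. Then
\[
 \frac\ell d\ge\frac14\Bigl(\frac1{c+1}+\frac1\lambda\Bigr),\qquad
 \frac{\ln m}{c+1}-\frac{\ln m}d\le\frac{\lambda(\ell-1)}d\le1 .
\]
In particular, $m^{1/d}\ge e^\lambda/(2e)$. If $m^{1/d}<2$, then $Q=O(1)$ and there is nothing to prove. Otherwise, let $R=\lfloor m^{1/d}\rfloor$, so that $R-1\ge m^{1/d}/3$.

Start with a pool of $R^d$ machines and run $d$ stages. In a stage with $n$ machines in the pool, release $n/R$ unit-size jobs, each eligible for the pool machines that have not received a job in this stage. The recipients form the next pool. A stage raises each share by at most $1/(R-1)$. The machine in the final pool has $d$ jobs and share at most $d/(R-1)$. After removing $c$ jobs, $\ell$ remain, so $\alpha_c(m)\ge\ell(R-1)/d=\Omega(Q)$.
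\end{proof}

\section{Conclusion}

We have determined the deterministic online factor for chores asymptotically for every fixed $c$, and up to an absolute constant for all $c$. Two finer questions remain open. First, our bounds place $\alpha_1(m)$ between $\sqrt{m/e}-1$ and $\sqrt{m/e}+O(m^{1/2-a})$ for some $a>0$. Is the additive error bounded, as it is for unit sizes? Second, what is the leading constant when $c$ grows with $m$?

\appendix
\section{Omitted Proofs from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:f}]
Monotonicity, continuity, and positivity follow by induction. If $f_r(y)\le y$ for all $y\ge1$, then $f_{r+1}(x)\le\ln x\le x$ for $x\ge1$. This proves the logarithmic bound and shows that the maximum defining $\kappa_c$ is attained at some $x>1$. Substituting $z=q/t$ and $y=s/t$ in~\eqref{eq:def} gives~\eqref{eq:int}.

For~\eqref{eq:key}, let $s=\min\{p,q\}$. If $s<u'$, the right side is zero and the left side is nonnegative. Otherwise, $u'\le s\le q$, and for $t\in[u,u']$ the integrand in~\eqref{eq:int} is at least $f_r(s/t)/s\ge f_r(s/u')/p$.

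We have $f_1(x)=\ln x$, so $\kappa_1=1/e$. Next,
\[
 f_2(x)=\begin{cases}1-(1+\ln x)/x,&1\le x\le e,\\(\ln x+e-3)/e,&x\ge e.\end{cases}
\]
The derivative of $f_2(x)/x$ has the sign of $1+2\ln x-x\ge0$ on $[1,e]$, and the sign of $4-e-\ln x$ afterwards. The maximum is thus attained at $x=e^{4-e}$ and equals $e^{e-5}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
By scaling, assume $W=1$. Let $\Psi=\sum_\ell(1+\eps)^{X_\ell}e^{-\eps Y_\ell}$. For a uniformly random vector $w$ from the current list,
\[
 \mathbb E\,(1+\eps)^{w_\ell}\le1+\eps\,\mathbb Ew_\ell\le e^{\eps\,\mathbb Ew_\ell}.
\]
Some choice therefore does not increase $\Psi$, and the rule takes the first such choice. Thus $\Psi\le N$, which gives $X_\ell\ln(1+\eps)\le\eps Y_\ell+\ln N$. Now use $\ln(1+\eps)\ge\eps/(1+\eps)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Run one copy of Lemma~\ref{lem:balance} per class, with $\eps=W=1$ and one coordinate per machine. The list for a light job consists of the unit vectors of the machines on which it is light. Machine $i$ then receives at most $2\sum_j1/(\mu k_j)+2\ln m$ light jobs from the class $[x,2x)$, where the sum ranges over the jobs of this class for which $i$ is eligible. Their total size is at most
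\[
 \frac4\mu\sum_j\frac{p_j}{k_j}+4x\ln m .
\]
Only classes with $x<\eta\PS_i$ contribute, and these values of $x$ sum to at most $2\eta\PS_i$. Summing over these classes proves the lemma.
\end{proof}

\end{document}
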